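\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norinf}[1]{\|#1\|_\infty}
\DeclareMathOperator{\lcm}{lcm}

\title{About the Exact Size of Graver Elements of Two-Stage Stochastic IPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $2$-stage stochastic integer programs with $s$ first-stage variables, $r$ constraints per scenario and coefficients bounded by $\Delta$. Klein gave doubly exponential upper and lower bounds for the size of their Graver elements. We determine this size up to a constant factor. For fixed $r$ and $s$ it is $\Theta(\Delta^{rs}L)$, where $L$ is the least common multiple of the denominators that occur in $r\times r$ systems with such coefficients. More precisely, it is asymptotic to $RL$ for a geometric quantity $R$, which we evaluate asymptotically for $s\le2$ and within a factor $s/2$ otherwise.

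For $s=1$ and large $\Delta$ we find the exact maximum of the first-stage entry, for every number $n\ge6$ of scenarios. We also obtain the optimal exponent in Klein's lemma on intersecting paths, its exact constant in dimension one, and the order of magnitude of Graver elements of multi-stage stochastic IPs.
\end{abstract}

\section{Introduction}
An \emph{integer program} (IP) asks to maximize $c^Tz$ over the integer vectors $z$ with $\mathcal Az=b$ and $l\le z\le u$. The problem is NP-hard, but it becomes fixed-parameter tractable if $\mathcal A$ has small entries and falls apart into small blocks once a few rows, or a few columns, are removed. Many algorithms for such IPs rest on a bound for the minimal integer vectors in the kernel of $\mathcal A$. We determine how large these vectors can be when columns are removed.

\subsection{Two-Stage Stochastic Integer Programming}
In a $2$-stage stochastic IP, a decision $x\in\ZZ^s$ is taken before one of $n$ scenarios is revealed. In scenario $i$ it is completed by a decision $y^{(i)}\in\ZZ^t$. The variables are $z=(x,y^{(1)},\dots,y^{(n)})$ and the constraint matrix is
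\[
\mathcal A=\begin{pmatrix}A^{(1)}&B^{(1)}&&\\ \vdots&&\ddots&\\ A^{(n)}&&&B^{(n)}\end{pmatrix},\qquad A^{(i)}\in\ZZ^{r\times s},\quad B^{(i)}\in\ZZ^{r\times t}.
\]
We call a matrix or vector \emph{bounded} if its entries are integers of absolute value at most $\Delta$. All blocks are assumed to be bounded. Smaller blocks are padded with zeros.

\subsection{The Augmentation Framework}
For real numbers, write $a\sqsubseteq b$ if $a$ lies in the closed interval between $0$ and $b$. For vectors, read this componentwise. A \emph{cycle} is an integer vector in the kernel of $\mathcal A$, and a \emph{subcycle} of $z$ is a cycle $z'\sqsubseteq z$. A \emph{Graver element} is a nonzero cycle whose only subcycles are $0$ and itself. Every cycle is a sum of subcycles that are Graver elements. Hence a feasible solution that is not optimal can be improved by adding a Graver element.

Let $g=g(r,s,\Delta)$ be the supremum of $\norinf z$ over all Graver elements of all matrices $\mathcal A$, with $n$ and $t$ arbitrary. Let $g_0$ be the supremum of $\norinf x$ over the same elements.

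Hemmecke and Schultz \cite{HS} gave a non-constructive bound that is independent of $n$. Klein \cite{Klein} proved, in our notation,
\[
2^{\Omega(\Delta^r)}\le g\le (rs\Delta)^{O(rs(2r\Delta+1)^{rs^2})}.
\]
His upper bound comes from the following lemma.

\begin{lemma}[Klein \cite{Klein}]\label{lem:klein}
There is a smallest number $K=K(d,\Delta)$ such that any nonempty multisets $T_1,\dots,T_n$ over $\{0,\dots,\Delta\}^d$ with equal sums have nonempty submultisets $S_i\subseteq T_i$ with equal sums and $|S_i|\le K$. It satisfies $K\le(d\Delta)^{O(d\Delta^{d^2})}$.
\end{lemma}

Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and Weismantel \cite{CEPVW} lowered this to $2^{O(d\Delta)^d}$. For multi-stage IPs, Klein and Reuter \cite{KR} proved triply exponential upper bounds, and Hunkenschr\"oder et al.\ \cite{HKKLL} proved lower bounds.

A more recent line of work dilates right-hand sides by a common multiple of determinants \cite{CKLPP,ER,Lig}. Ligthart \cite{Lig} shows that a dilation by $2^{O((\sqrt r\Delta)^r)}$ gives the integer decomposition property for bounded systems with $r$ rows. He solves $2$-stage stochastic IPs with parameter dependence $2^{O(s(\sqrt r\Delta)^r+s^2\log s)}$. In view of this, we do not claim novelty for the mere fact that $g$ is singly exponential in $s$. However, these results do not determine $g$. The dilation exceeds the relevant common multiple by at least a polynomial factor in $\Delta$, and we know of no earlier lower bound of matching order.

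\subsection{Our Results}
Let $D_k\le k^{k/2}$ be the largest determinant of a $k\times k$ matrix with entries in $[-1,1]$, with $D_0=1$. It is attained by a $\pm1$ matrix. Put
\[
H=D_r\Delta^r,\qquad N=(2\Delta+1)^r,\qquad E=N^2H^2.
\]
The \emph{denominator} of a rational vector is the least positive integer that makes it integral. Let $\cQ$ be the set of denominators of the vectors $B^{-1}c$, where $B\in\ZZ^{r\times r}$ is bounded and nonsingular and $c$ is bounded. Put
\[
L=\lcm\cQ .
\]
For $r=1$ this is $\lcm(1,\dots,\Delta)$. For every fixed $r$ we have $\ln L=(1+o(1))H$ (Lemma~\ref{lem:den}).

Let $\cF$ be the set of rows of the matrices $B^{-1}A$, with $B$ as above and $A\in\ZZ^{r\times s}$ bounded. We regard them as linear forms on $\RR^s$. Write $u\preceq\xi$ if $\alpha u\sqsubseteq\alpha\xi$ for all $\alpha\in\cF$, and put $\|\xi\|_\cF=\max_{\alpha\in\cF}|\alpha\xi|$. Call $\xi\in\RR^s$ \emph{free} if no nonzero integer vector $u$ satisfies $u\preceq\xi$. Define
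\[
R=\sup_{\xi\text{ free}}\|\xi\|_\cF,\qquad R_0=\sup_{\xi\text{ free}}\norinf\xi .
\]
The sets $\{u:u\preceq\xi\}$ are the spindles of proximity theory \cite{CGST,CKPW}. Our main result says that $g$ is the product of the arithmetic quantity $L$ and the geometric quantity $R$.

\begin{theorem}\label{thm:main}
\textup{(a)} For all $r,s,\Delta\ge1$,
\[
\Delta^{rs}L\le g\le (L+E)R+NH,\qquad g_0\le(L+E)R_0,
\]
where $R\le sD_sH^s$ and $R_0\le sD_{s-1}H^{s-1}$.

\textup{(b)} For fixed $r,s$ and $\Delta\to\infty$,
\[
g=(1+O(1/\Delta))\,RL,\qquad g_0=(1+O(1/\Delta))\,R_0L,
\]
where $R\ge(\min\{s,2\}-o(1))D_sH^s$ and $R_0\ge(1-o(1))D_sH^{s-1}$.
\end{theorem}

Thus $g=\Theta(\Delta^{rs}L)$. Moreover, $g\sim HL$ for $s=1$ and $g\sim4H^2L$ for $s=2$. Since $D_s=sD_{s-1}$ for $s\in\{1,2,4\}$, we also get $g_0\sim D_sH^{s-1}L$ for these $s$. We conjecture this last formula for all $s$ but have not proved it. For $s\ge3$ our two estimates of $R$ differ by a factor $s/2$.

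With one first-stage variable there is no error term, and the number of scenarios can be prescribed. Let $L^{(n)}$ be the largest least common multiple of $n$ elements of $\cQ$.

\begin{theorem}\label{thm:exact}
Fix $r$ and let $\Delta$ be sufficiently large. For every $n\ge6$, the largest first-stage entry of a Graver element of a matrix with $s=1$ and $n$ scenarios is exactly $L^{(n)}$. In particular, $g_0(r,1,\Delta)=L$.
\end{theorem}

Next we give the optimal form of Lemma~\ref{lem:klein}. Let $D_d^+$ be the largest determinant of a $d\times d$ matrix with entries $0$ and $1$.

\begin{theorem}\label{thm:klein}
\textup{(a)} For fixed $d$ we have $\ln K(d,\Delta)=(1+o(1))D_d^+\Delta^d$.

\textup{(b)} For all sufficiently large $\Delta$ we have $K(1,\Delta)=\lcm(1,\dots,\Delta)$. Furthermore, any $n\ge6$ nonempty multisets over $\{1,\dots,\Delta\}$ with equal sums have a common positive subsum that is at most the largest least common multiple of $n$ numbers in $\{1,\dots,\Delta\}$. This bound is attained.
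\end{theorem}

For the classical case of two multisets see \cite{SST}. In Section~\ref{sec:multi} we also determine the order of magnitude for any fixed number of stages (Theorem~\ref{thm:multi}).

All upper bounds use the following structural lemma. Let $P\subseteq\ZZ^r$ be a set of nonzero bounded vectors that contains the unit vectors. A \emph{basis} is a nonsingular $r\times r$ matrix with columns in $P$.

\begin{lemma}\label{lem:lift}
Let $T$ be a multiset over $P$ with sum $b$. Let $w\in\ZZ^r$ and $\theta>0$ satisfy $\theta B^{-1}w\sqsubseteq B^{-1}b$ for every basis $B$. Then there is a basis $B_0$ such that $T$ has a submultiset with sum $kw$ for every integer $0\le k\le\theta-E$ for which $kB_0^{-1}w$ is integral.
\end{lemma}

Writing a multiset as a convex combination of basic solutions is Klein's idea \cite{Klein}. Intersecting the cones of all bases and scaling a short ray by a common multiple of determinants follows \cite{CEPVW}. Klein keeps only the heaviest basic solution, which costs a multiplicative factor. We keep all of them and let the heaviest one absorb the rounding errors, so the loss $E$ is additive.

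Our lower bounds extend Klein's divisibility and radix constructions. The new ingredient is a parity argument that turns any free \emph{real} vector into a Graver element.

\section{Upper Bounds for Two-Stage Stochastic IPs}
We first apply Lemma~\ref{lem:lift}. It is proved at the end of this section, together with two auxiliary lemmas.

View $P$ as a matrix. The multiplicity vector $y$ of a multiset with sum $b$ lies in the polyhedron $\{y\ge0:Py=b\}$. Since $|P|<N$, Carath\'eodory's theorem gives
\begin{equation}\label{eq:dec}
y=\sum_{j=0}^{N-1}\mu_jv_j+\rho,\qquad \mu_j\ge0,\quad\sum_j\mu_j=1,\quad \rho\ge0,\quad P\rho=0.
\end{equation}
Here each $v_j\ge0$ is a basic solution, that is, a vector $B_j^{-1}b$ padded with zeros.

For a cycle $z$, let $T_i$ contain $|y^{(i)}_j|$ copies of the $j$-th column of $B^{(i)}$, multiplied by the sign of $y^{(i)}_j$, for every nonzero column $j$. This is a multiset over the set $P$ of all nonzero bounded vectors, and its sum is $-A^{(i)}x$. If $x'\sqsubseteq x$ is integral and every $T_i$ has a submultiset with sum $-A^{(i)}x'$, then $z$ has a subcycle with first stage $x'$.

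\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $z$ be a Graver element. Suppose that $(L+E)u\preceq x$ for a nonzero integer vector $u$. Apply Lemma~\ref{lem:lift} to each $T_i$ with $w=-A^{(i)}u$ and $\theta=L+E$. We may take $k=L$, because $LB^{-1}$ is integral for every basis $B$. As $\cF$ contains the coordinate forms, $(L+E)u\sqsubseteq x$. So $z$ has a subcycle with first stage $Lu\notin\{0,x\}$, a contradiction. Hence $x/(L+E)$ is free, which gives
\[
\norinf x\le(L+E)R_0,\qquad \|x\|_\cF\le(L+E)R.
\]

Now consider (\ref{eq:dec}) for $T_i$. The entries of $v_j$ are at most $\|x\|_\cF$. The vector $\rho$ is a nonnegative combination of at most $N$ nonnegative integer kernel vectors of $P$, whose entries are at most $H$ by Cramer's rule. A coefficient larger than $1$ would give a proper nonzero subcycle of $z$. An entry of $z$ that belongs to a zero column has absolute value at most $1$. Therefore
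\begin{equation}\label{eq:leaf}
\norinf{y^{(i)}}\le\|x\|_\cF+NH .
\end{equation}
The bounds on $R$ and $R_0$ follow from Lemma~\ref{lem:free} with $h=H$. For fixed $r$, Lemma~\ref{lem:den} shows that $E/L$ and $NH/L$ are $O(1/\Delta)$. Also $R\ge R_0\ge1$, since every $\xi$ with $\norinf\xi<1$ is free. This gives the upper bounds in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take scenarios $B_iy^{(i)}=c_ix$ in which $B_i^{-1}c_i$ has denominator $a_i$. All cycles are multiples of one cycle with $x=\lcm(a_1,\dots,a_n)$. So $L^{(n)}$ is attained.

Suppose that a Graver element has $x>L^{(n)}$. Call $k$ \emph{good for $i$} if $T_i$ has a submultiset with sum $-kA^{(i)}$. No integer $0<k<x$ is good for all $i$. Lemma~\ref{lem:lift} with $w=-A^{(i)}$ and $\theta=x$ yields $a_i\in\cQ$ such that all multiples of $a_i$ in $[0,x-E]$ are good for $i$. By taking complements, $k$ is good for $i$ whenever $x-k$ is.

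Let $\ell=\lcm(a_1,\dots,a_n)\le L^{(n)}$. Then $\ell>x-E$, so $x=\ell+j$ with $0<j<E$. By Lemma~\ref{lem:den}, $\cQ$ contains six primes in $(H/2,H]$. Since $E=O(H^4)$, we get
\[
\ell>L^{(n)}-E\ge(H/2)^6-E\ge HE.
\]
The product of the six primes exceeds $j$, so one of them, say $p$, does not divide $j$.

\textbf{Claim:} Some $a\in\{a_1,\dots,a_n\}$ does not divide $j$, and every $a_i$ is equal or coprime to $a$.

If $p\mid\ell$, take $a=p$. This works because $a_i\le H<2p$. So let $p\nmid\ell$. Suppose that some $a_i$ shares a prime factor with another member of the list. Then the members other than $a_i$ have a least common multiple of at least $2\ell/H$. Replacing $a_i$ by $p$ shows
\[
L^{(n)}\ge 2p\ell/H\ge\ell+\ell/H\ge\ell+E>x,
\]
a contradiction. Hence the $a_i$ are pairwise coprime. Their product $\ell$ exceeds $j$, so one of them does not divide $j$. This proves the claim.

Write $\ell=a\ell'$. Then $\ell'$ is coprime to $a$, every $a_i\ne a$ divides $\ell'$, and $\ell'\ge\ell/H\ge E$. As $a\nmid j$, there is $\kappa\in\{1,\dots,a-1\}$ such that $a$ divides $k=j+\kappa\ell'$. Both $k$ and $x-k=(a-\kappa)\ell'$ lie in $[E,x-E]$, and every $a_i$ divides one of them. So $k$ is good for all $i$, a contradiction.
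\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:klein}]
(a) If the common sum is zero, then single elements suffice. Otherwise choose submultisets $S_i$ without zero vectors whose common sum $b\neq0$ has minimal $\ell_1$-norm. Let $r=d$ and $P=\{0,\dots,\Delta\}^d\setminus\{0\}$. The determinants and cofactors of all bases are at most $h=D_d^+\Delta^d$ in absolute value. Put $L^+=\lcm(1,\dots,h)$.

By Lemma~\ref{lem:lift} with $k=L^+$ and the minimality of $b$, the vector $b/(L^++E)$ is free with respect to the rows of the inverses of the bases. Lemma~\ref{lem:free} and the prime number theorem give
\[
|S_i|\le\|b\|_1\le d^2D_{d-1}h^{d-1}(L^++E)=e^{(1+o(1))h}.
\]

(b) The common sum and the multiplicities form a nonnegative cycle of the matrix with $n$ scenarios $x=\sum_{a=1}^\Delta a\,y^{(i)}_a$. Take a subcycle that is a Graver element. Its first stage is a common positive subsum, and Theorem~\ref{thm:exact} with $r=1$ applies. For the bound on $K(1,\Delta)$, repeat multisets if there are fewer than six.
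\end{proof}

\subsubsection*{Computing the Augmenting Step}
Klein \cite{Klein} computes an augmenting step by enumerating its first stage and then solving the scenarios separately. By Theorem~\ref{thm:main}, it suffices to enumerate $(2g_0+1)^s=e^{(1+o(1))sH}$ vectors for fixed $r$ and $s$. No smaller box contains the first stages of all Graver elements. We do not claim an improvement of the running time in \cite{Lig} beyond making the constant in the exponent explicit.

\subsection{About Free Vectors and Denominators}
The relation $\preceq$ and the notion of a free vector make sense for any finite set of linear forms. Let $C(\xi)$ be the cone of all $u$ such that, for every form $\alpha$ in the set, $\alpha u$ is zero or has the sign of $\alpha\xi$. If $\xi$ is written as a sum of elements of $C(\xi)$, then every summand $u$ satisfies $u\preceq\xi$. The next lemma is the argument of Cook et al.\ \cite{CGST}.

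\begin{lemma}\label{lem:free}
Consider a finite set of forms on $\RR^s$ that contains the coordinate forms. Suppose that each form is $m/\delta$ with a positive integer $\delta$ and $m\in\ZZ^s$, $\norinf m\le h$. Then every free vector $\xi$ satisfies $\norinf\xi\le sD_{s-1}h^{s-1}$, and $|\alpha\xi|\le sD_sh^s$ for every form $\alpha$ in the set.
\end{lemma}
\begin{proof}
The cone $C(\xi)$ is pointed. Each extreme ray is generated by the vector of signed maximal minors of $s-1$ of the vectors $m$. Write $\xi=\sum_j\lambda_ju_j$ with at most $s$ such generators and $\lambda_j\ge0$. Since $\lambda_ju_j\preceq\xi$ and $\xi$ is free, $\lambda_j<1$. The entries of $u_j$ are determinants of order $s-1$, and $mu_j$ is a determinant of order $s$. All entries of these determinants are at most $h$ in absolute value.
\end{proof}

We use Klein's radix encoding. For $0\le m,\gamma\le\Delta^r$, write $m=\sum_{i=1}^rm_i\Delta^{i-1}$ and $\gamma=\sum_{i=1}^r\gamma_i\Delta^{i-1}$ with digits in $\{0,\dots,\Delta\}$. The $r$ bounded rows
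\begin{equation}\label{eq:radix}
w_i=m_iy+\gamma_i\zeta+\Delta w_{i+1}\quad(1\le i\le r),\qquad\text{where } w_1=x_j,\ w_{r+1}=0,
\end{equation}
express the equation $x_j=my+\gamma\zeta$. The auxiliary variables $w_2,\dots,w_r$ are integer combinations of $y$ and $\zeta$.

We also use the equidistribution of Hecke points \cite{COU,GM}: as the prime $p$ grows, the sublattices of index $p$ in $\ZZ^d$, scaled by $p^{-1/d}$, equidistribute in the space of lattices of determinant one. We only need the following consequence, which is trivial for $d=1$.

\begin{quote}
$(\ast)$ Let $\Omega\subseteq \mathrm{SL}_d(\RR)$ be open and nonempty. For every sufficiently large prime $p$ there is an integer matrix $B$ with $\det B=p$ and $p^{-1/d}B\in\Omega$.
\end{quote}

\begin{lemma}\label{lem:den}
We have $\{1,\dots,\Delta^r\}\subseteq\cQ\subseteq\{1,\dots,H\}$. For every $\varepsilon>0$ there is $p_0=p_0(r,\varepsilon)$ such that $\cQ$ contains all primes between $p_0$ and $(1+\varepsilon)^{-r}H$. Hence $\ln L=(1+o(1))H$ for fixed $r$.
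\end{lemma}
\begin{proof}
For $1\le m\le\Delta^r$, system (\ref{eq:radix}) with $\zeta=0$ and $x_j=1$ has a unique solution, and its denominator is $m$. Every element of $\cQ$ divides a determinant of absolute value at most $H$.

Now apply $(\ast)$ to the set of matrices in $\mathrm{SL}_r(\RR)$ whose entries have absolute value less than $(1+\varepsilon)D_r^{-1/r}$. For each prime $p$ in the stated range we get a bounded matrix $B$ with determinant $p$. Some column of $B^{-1}$ has denominator $p$. The last assertion follows from the prime number theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}
The arithmetic part of the proof is one-dimensional.

\begin{lemma}\label{lem:round}
Let $\mu_0,\dots,\mu_{q-1}\ge0$ have sum $1$, with $\mu_0$ the largest. Let $\delta_0,\dots,\delta_{q-1}$ be positive integers that are at most $h$. Then every multiple $k\ge0$ of $\delta_0$ is a sum of nonnegative multiples $k_j$ of $\delta_j$ with $k_j\le\mu_j(k+q^2h^2)$.
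\end{lemma}
\begin{proof}
For $j\ge1$, let $k_j$ be $\mu_jk$ rounded down to a multiple of $\delta_0\delta_j$. Then $k_0=k-\sum_{j\ge1}k_j$ is a multiple of $\delta_0$. Since $\mu_0\ge1/q$, we have $\mu_0k\le k_0\le\mu_0k+qh^2\le\mu_0(k+q^2h^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Take the decomposition (\ref{eq:dec}), ordered so that $\mu_0$ is largest. Let $w_j$ be $B_j^{-1}w$ padded with zeros, and let $\delta_j\le H$ be its denominator. The hypothesis gives $0\le\theta w_j\le v_j$.

Let $0\le k\le\theta-E$ be a multiple of $\delta_0$. Lemma~\ref{lem:round} yields multiples $k_j\ge0$ of $\delta_j$ with sum $k$ and $k_j\le\mu_j\theta$. The vector $y'=\sum_jk_jw_j$ is integral and satisfies $Py'=kw$. Moreover, $0\le y'\le\sum_j\mu_jv_j\le y$. So $y'$ describes the required submultiset.
\end{proof}

\section{Matching Lower Bounds for Graver Elements}
The inequality $g\ge\Delta^{rs}L$ in Theorem~\ref{thm:main}(a) is the case $\tau=1$ of Theorem~\ref{thm:multi}. Here we prove the lower bounds in part (b). Throughout, $r$ and $s$ are fixed and $\Delta$ is large.

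\subsection{From Free Vectors to Graver Elements}
Let $\xi$ be free. We construct a Graver element whose first stage is close to $L\xi$. The first stage must not be a multiple of $L$, yet every decomposition must have a part whose first stage is such a multiple.

Choose four distinct odd primes in $[\Delta^r/4,\Delta^r/2]$ and let $\Pi$ be their product. Let $\cQ'$ consist of the elements of $\cQ$ that are coprime to $\Pi$. Every other element of $\cQ$ is one of the four primes times a number that is at most $4D_r$, and such numbers lie in $\cQ'$. Thus $L=\Pi\cdot\lcm\cQ'$.

Join two elements of $\cQ'$ if they share a prime factor. Let $\cQ_1$ be the connected component of $2$, and let $\cQ_2=\cQ'\setminus\cQ_1$. The numbers $\lcm\cQ_1$ and $\lcm\cQ_2$ are coprime, and their product is $L/\Pi$. So we can choose $x\in\ZZ^s$ with
\[
x_j\equiv1\pmod{\lcm\cQ_1},\qquad x_j\equiv0\pmod{\lcm\cQ_2},\qquad \norinf{x-(1-1/\Delta)L\xi}\le L/\Pi .
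\]
All $x_j$ are odd. We extend $x$ to a cycle $z$ of the matrix with the following scenarios. Each scenario has its own local variables $y$ and $\zeta$. The stated value of $\zeta$ determines an integral $y$.
\begin{enumerate}
\item[(i)] For every $j$ and every $a\in\cQ'$, the rows $By=c(x_j-\zeta)$, where $B^{-1}c$ has denominator $a$. We set $\zeta=1$ for $a\in\cQ_1$ and $\zeta=0$ for $a\in\cQ_2$.
\item[(ii)] For every $j$ and every prime $p\mid\Pi$, the equation $x_j=2py+\gamma\zeta$, encoded as in (\ref{eq:radix}). Here $\gamma=x_j\bmod2p$ is odd, and we set $\zeta=1$.
\item[(iii)] For every $j\ge2$, the row $x_1+x_j=2y$.
\item[(iv)] For every bounded nonsingular $B\in\ZZ^{r\times r}$ and bounded $A\in\ZZ^{r\times s}$, the rows $By=A(x-\zeta)$. We choose $\zeta\in\{0,\dots,H-1\}^s$ congruent to $x$ modulo $\det B$.
\end{enumerate}

\textbf{Claim:} The first stage $x'$ of every subcycle of $z$ is $0$ or $x$.

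\textbf{Proof of the claim:} Passing to the complementary subcycle if necessary, assume that $x'_1$ is even. We show that $x'=0$. By (iii), all $x'_j$ are even.

Fix $j$. In (i) we have $x'_j\equiv\zeta'\pmod a$ with $\zeta'\in\{0,1\}$. For $a=2$ and for $a\in\cQ_2$ we have $\zeta'=0$. Moduli with a common prime factor have the same $\zeta'$, so $\zeta'=0$ on all of $\cQ_1$ as well. In (ii), parity forces $\zeta'=0$, so $p\mid x'_j$. Altogether, $x'=Lu$ for an integer vector $u$.

Suppose that $u\ne0$. Since $\xi$ is free and $\cF=-\cF$, some $\alpha\in\cF$ satisfies $\alpha u>\max\{0,\alpha\xi\}$. By Cramer's rule, $\alpha u\ge1/H$ and $\norinf\alpha\le H$. A scenario of type (iv) gives $\alpha(x'-\zeta')\sqsubseteq\alpha(x-\zeta)$, where $|\alpha\zeta|,|\alpha\zeta'|\le sH^2$. Hence
\[
L\,\alpha u\le\max\{0,\alpha x\}+2sH^2\le(1-1/\Delta)L\,\alpha u+sHL/\Pi+2sH^2 .
\]
It follows that $1/(\Delta H)\le sH/\Pi+2sH^2/L$. The left side has order $\Delta^{-r-1}$ and the right side is $O(\Delta^{-3r})$. This is impossible for large $\Delta$, independently of $\xi$, and the claim follows.

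Decompose $z$ into subcycles that are Graver elements. As $x\neq0$, one of them has first stage $x$. By (iv), for every $\alpha\in\cF$ it has an entry within $sH^2$ of $\alpha x$. Therefore
\[
g_0\ge(1-1/\Delta)L\norinf\xi-L/\Pi,\qquad g\ge(1-1/\Delta)L\|\xi\|_\cF-sHL/\Pi-sH^2 .
\]
Taking the supremum over $\xi$ and using $R\ge R_0\ge1$, we obtain $g\ge(1-O(1/\Delta))RL$ and $g_0\ge(1-O(1/\Delta))R_0L$.

\subsection{Large Free Vectors}
It remains to bound $R$ and $R_0$ from below.

\begin{lemma}\label{lem:uni}
For every $Y\in\ZZ^{k\times(k-1)}$ there are an integer vector $c$ and an integer matrix $Y'$ such that $(c\mid qY+Y')$ is unimodular for every integer $q$.
\end{lemma}
\begin{proof}
By integer row operations, choose a unimodular $U$ such that $U^{-1}Y$ vanishes below its main diagonal. Put $(c\mid Y')=U$. Then $U^{-1}(c\mid qY+Y')=I+q(0\mid U^{-1}Y)$ is upper triangular with unit diagonal.
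\end{proof}

First we find many integer vectors in $\cF$. Fix a constant $C$. Let $(\sigma\mid Y)$ be a $\pm1$ matrix of order $r$ with determinant $\pm D_r$. Apply Lemma~\ref{lem:uni} with $q=\Delta-C'$, where $C'$ is a constant that is large in terms of $C$. The matrix $B=(c\mid qY+Y')$ is then bounded, and so are the vectors $\eta q\sigma+jc$ for $\eta\in\{0,\pm1\}$ and integers $|j|\le C$.

The first row $\omega$ of $B^{-1}$ satisfies $\omega c=1$. By Cramer's rule,
\[
h:=q|\omega\sigma|=q\,|\det(\sigma\mid qY+Y')|=(1+o(1))H .
\]
Using the vectors $\eta q\sigma+jc$ as columns of $A$, we see that $\cF$ contains every integer row vector whose entries are within $C$ of $\{0,\pm h\}$.

Now let $(\mathbf 1\mid Z)$ be a $\pm1$ matrix of order $s$ with determinant $\pm D_s$. The first column can be made $\mathbf 1$ by changing signs of rows. Let $M=(c'\mid hZ+Z')$ be the unimodular matrix from Lemma~\ref{lem:uni}. If $C$ is at least twice the largest absolute value in $(c'\mid Z')$, the rows of $M$ lie in $\cF$.

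The vector $\xi=(1-1/\Delta)M^{-1}\mathbf 1$ is free, because $u\preceq\xi$ implies $Mu\in[0,1)^s$. Cramer's rule gives
\[
|\xi_1|=(1+o(1))D_sH^{s-1},\qquad \xi_j=O(H^{s-2})\quad(j\ge2).
\]
This proves the bound on $R_0$. The form $h\xi_1$ shows $R\ge(1-o(1))D_sH^s$.

For $s\ge2$, subtract the second column of $M$ from the first. The matrix stays unimodular and its rows stay in $\cF$. In the resulting free vector, $\xi_2$ is replaced by $\xi_1+\xi_2$. The form $h(\xi_1+\xi_2)$ now gains a factor $2$. This completes the proof of Theorem~\ref{thm:main}(b).

\subsection{The Lower Bounds in Theorem~\ref{thm:klein}}
For (b), let $\ell=\lcm(a_1,\dots,a_n)$ and let $T_i$ consist of $\ell/a_i$ copies of $a_i$. The only common positive subsum is $\ell$. Taking $a_i=i$ for $1\le i\le\Delta$ forces $|S_1|=\lcm(1,\dots,\Delta)$.

For (a), fix $\varepsilon>0$ and a $0/1$ matrix $X$ with determinant $D_d^+$. Put $q=X\mathbf 1$, whose entries are at most $d$. Let $\Omega$ consist of all $Z\in\mathrm{SL}_d(\RR)$ with $Z^{-1}q>0$ whose entries lie strictly between $\eta$ and $(1+\varepsilon)(D^+_d)^{-1/d}$. For small $\eta>0$, this open set contains a rescaled perturbation of $X$.

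By $(\ast)$ there is $p_0$, independent of $\Delta$, with the following property. For every prime $p_0\le p\le(1+\varepsilon)^{-d}D_d^+\Delta^d$ there is an integer matrix $B_p$ with determinant $p$, entries in $(d,\Delta]$ and $B_p^{-1}q>0$. The vector $B_p^{-1}q$ is not integral, since every entry of $B_p$ exceeds every entry of $q$. So its denominator is $p$.

Let $Q$ be the product of these primes. Let $T_0$ consist of $Q$ copies of $q$, and let $T_p$ consist of the columns of $B_p$ with multiplicities $QB_p^{-1}q$. A common nonzero subsum has the form $kq$, and every $p$ divides $k$. Hence $K(d,\Delta)\ge Q$ for $\Delta\ge d$. The prime number theorem and $\varepsilon\to0$ finish the proof.

\section{Multi-Stage Stochastic IPs}\label{sec:multi}
Consider a rooted tree whose leaves all have depth $\tau\ge1$. The leaves have level $0$ and the root has level $\tau$. A node of level $k\ge1$ owns $s_k\ge1$ variables. A leaf owns any number of variables and $r$ bounded rows, which involve only its own variables and those of its ancestors. The case $\tau=1$ is the $2$-stage case. Let $g_\tau$ be the supremum of the $\ell_\infty$-norms of Graver elements of such matrices.

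Let $\cF_0$ be the set $\cF$ for $s=s_1+\dots+s_\tau$, and let $L_0=L$. For $1\le k<\tau$, the forms in $\cF_{k-1}$ act on pairs $(v,x)$. Here $v$ belongs to a node of level $k$ and $x$ to its ancestors. An \emph{elimination} is a matrix $\Psi$ such that $v=\Psi x$ is the unique solution of $s_k$ equations $\alpha_i(v,x)=0$ with $\alpha_i\in\cF_{k-1}$.

Let $L_k$ be the least common multiple of the denominators of all entries of eliminations. Let $\cF_k$ consist of all forms $x\mapsto\alpha(\Psi x,x)$ with $\alpha\in\cF_{k-1}$. Put
\[
\Lambda_k=L_0\cdots L_k,\qquad e_k=r(s_1+1)\cdots(s_k+1),\qquad e_0=r .
\]

\begin{theorem}\label{thm:multi}
For all parameters, $g_\tau\ge\Delta^{e_{\tau-1}s_\tau}\Lambda_{\tau-1}$. For fixed $r,s_1,\dots,s_\tau$,
\[
g_\tau=\Theta\bigl(\Delta^{e_{\tau-1}s_\tau}\Lambda_{\tau-1}\bigr),\qquad \ln L_k=\Theta\bigl(\Delta^{e_{k-1}s_k}\bigr)\quad(1\le k<\tau).
\]
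\end{theorem}
\begin{proof}
\textbf{The forms.} By induction and Cramer's rule, each form in $\cF_k$ is an integer vector of norm $O(\Delta^{e_k})$ divided by a positive integer. Likewise, the entries of each elimination of level $k$ have a common denominator that is at most some $H_k=O(\Delta^{e_{k-1}s_k})$.

Conversely, $\cF_k$ contains all integer vectors of $\ell_\infty$-norm at most $\Delta^{e_k}$. For $k=0$, use the rows $y_i=\Delta y_{i+1}+m^{(i)}x$ for $1\le i\le r$, with $y_{r+1}=0$ and bounded digit vectors $m^{(i)}$, and take the form $y_1$. For $k\ge1$, put $h=\Delta^{e_{k-1}}$. Use the equations $v_i=hv_{i+1}+m^{(i)}x$ for $1\le i\le s_k$, with $v_{s_k+1}=0$ and $\norinf{m^{(i)}}\le h$. The form $hv_1+m^{(0)}x$ becomes $\sum_{i=0}^{s_k}h^im^{(i)}x$.

Similarly, the equations $x_1=\sum_im_iv_i$ and $v_{i+1}=hv_i$ for $i<s_k$ show that $1/m$ is an entry of an elimination for every $1\le m\le h^{s_k}$. This proves the estimate for $\ln L_k$.

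\textbf{Lower bound.} We build three kinds of subtrees with a root of level $k<\tau$. In each, $x$ denotes the variables above the subtree.
\begin{itemize}
\item For $\alpha\in\cF_k$, the subtree $V(\alpha)$ has a real solution for every $x$, and a designated variable equals $\alpha x$ in every solution.
\item For $\alpha\in\cF_k$, the subtree $Z(\alpha)$ has a real solution exactly if $\alpha x=0$.
\item For a prime $p$ and a variable $x_j$, the subtree $W(p,x_j)$ has a real solution for every $x$. In every integer solution, $x_j$ is divisible by the $p$-part of $\Lambda_k$.
\end{itemize}
For $k=0$, the rows $By=Ax$ give $V(\alpha)$, and deleting the designated column gives $Z(\alpha)$. Suitable rows $By=cx_j$ give $W(p,x_j)$.

Let $k\ge1$, and let $\alpha(x)=\beta(\Psi x,x)$, where $\Psi$ is defined by $\alpha_1,\dots,\alpha_{s_k}$. Take a node with children $Z(\alpha_1),\dots,Z(\alpha_{s_k})$. Adding the child $V(\beta)$ gives $V(\alpha)$, and adding $Z(\beta)$ instead gives $Z(\alpha)$.

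For $W(p,x_j)$, choose an elimination with an entry $\Psi_{il}$ of least possible $p$-adic valuation. Since $1$ occurs as an entry, this valuation is the negative of that of $L_k$. Take the corresponding children $Z(\alpha_1),\dots,Z(\alpha_{s_k})$. In them, move the column of $x_l$ to $x_j$ and set the other columns of $x$ to zero. They now force $v_i=\Psi_{il}x_j$. Adding the child $W(p,v_i)$ completes the construction.

Finally, put $h=\Delta^{e_{\tau-1}}$. Give the root the children $Z(x_{i+1}-hx_i)$ for $i<s_\tau$, the child $V(hx_{s_\tau})$, and the children $W(p,x_1)$ for all primes $p\mid\Lambda_{\tau-1}$. The system has a rational solution with $x\ne0$, and hence a Graver element with $x\ne0$. In this element, $x_1$ is a nonzero multiple of $\Lambda_{\tau-1}$, and the designated variable equals $h^{s_\tau}x_1$.

\textbf{Upper bound.} Write $\preceq_k$ and $\|\cdot\|_k$ for the relation and the norm defined by $\cF_k$. Put
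\[
E_k=(s_k+1)^2H_k^2,\qquad\theta_0=L+E,\qquad\theta_k=\theta_{k-1}(L_k+E_k).
\]
Then $\Lambda_k<\theta_k=(1+o(1))\Lambda_k$.

Let $z$ be a Graver element. Consider a node of level $1\le k<\tau$, with values $v$ and ancestor values $x$. Let $C=C((v,x))$ be the cone defined by $\cF_{k-1}$. The polyhedron $\{v':(v',x)\in C\}$ is pointed, and its vertices have the form $\Psi x$. Therefore
\begin{equation}\label{eq:node}
(v,x)=\sum_{j=0}^{s_k}\mu_j(\Psi_jx,x)+(\rho,0),
\end{equation}
where the $\mu_j$ are convex weights, and $(\rho,0)$ and all $(\Psi_jx,x)$ lie in $C$. At the root we put $\rho=v$.

\textbf{Claim:} Let $x$ be the ancestor values of a node of level $k<\tau$, and let $u$ be integral with $\theta_ku\preceq_kx$. Then the rows of the subtree have an integer solution with ancestor values $\Lambda_ku$ that is $\sqsubseteq z$ on all variables involved.

For $k=0$ this is Lemma~\ref{lem:lift}. For $k\ge1$, Lemma~\ref{lem:round} gives integers $k_j\ge0$ with sum $L_k$ such that $k_j\Psi_j$ is integral and $k_j\le\mu_j(L_k+E_k)$. The vector $u'=\sum_jk_j(\Psi_ju,u)$ is integral and its ancestor part is $L_ku$. For $\alpha\in\cF_{k-1}$, the definition of $\cF_k$ gives
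\[
\theta_k\,\alpha(\Psi_ju,u)\sqsubseteq\alpha(\Psi_jx,x).
\]
With (\ref{eq:node}), this yields $\theta_{k-1}u'\preceq_{k-1}(v,x)$. Applying the claim to all children with the vector $u'$ proves it for the node.

Now consider any node of level $k\ge1$. Suppose that $\theta_{k-1}(u,0)\preceq_{k-1}(\rho,0)$ for a nonzero integer vector $u$. The claim for the children gives a subcycle of $z$ that vanishes outside the subtree and has values $\Lambda_{k-1}u\notin\{0,v\}$ at the node. This is impossible. So $\rho/\theta_{k-1}$ is free with respect to the forms $\alpha(\cdot,0)$ with $\alpha\in\cF_{k-1}$. Lemma~\ref{lem:free} and (\ref{eq:node}) give
\[
\|(v,x)\|_{k-1}\le\|x\|_k+O\bigl(\theta_{k-1}\Delta^{e_{k-1}s_k}\bigr),
\]
where the first term is absent at the root. Sum these inequalities along a path from the root, and use (\ref{eq:leaf}) at the leaf. The term of the root dominates, so $\norinf z=O(\Delta^{e_{\tau-1}s_\tau}\Lambda_{\tau-1})$.
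\end{proof}

\end{document}
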